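\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bydef}{:=}

\title{Existence of traveling dispersive shock waves in the Kawahara equation and of undular bores in the capillary-gravity water wave problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the existence of traveling waves that connect a constant state to a periodic wave train in the fifth-order KdV and Kawahara equations. These waves form the sharp edge of the traveling dispersive shock waves found numerically by Sprenger and Hoefer. We obtain them for every jump when the third-order dispersion coefficient is $0$ or $-1$, and for every jump at least $8/9$ when it is $+1$. The main step is a uniqueness theorem: the profile equation has at most one positive bounded orbit of zero energy, and this orbit is periodic and hyperbolic. The connection is then found by shooting along the unstable manifold of the constant state, which we control by a contraction argument with explicit bounds. Moreover, the connection survives reversible perturbations. As an application, for every Bond number near $1/3$, we construct steady irrotational water waves that are flat at one end and periodic at the other, without dissipation or forcing.
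\end{abstract}

\section{Introduction}

This paper is concerned with traveling waves that are flat on one side and periodic on the other. We first study them in the equation
\begin{equation}\label{eq:pde}
v_t+vv_x+\sigma v_{xxx}+v_{xxxxx}=0,\qquad \sigma\in\{-1,0,1\},
\end{equation}
which is the fifth-order KdV equation if $\sigma=0$ and the Kawahara equation otherwise. It models long capillary-gravity waves with Bond number close to $1/3$ (see \cite{Kaw,HS}). In simulations with step initial data, Sprenger and Hoefer \cite{SH17} observed that a large jump does not spread into the familiar dispersive shock of the KdV equation. A sharp transition forms instead, followed by a periodic wave train moving at the same speed. They posed the following problem for this transition. Given a jump $\Delta>0$, find a solution $v=V(x-ct)$ of \eqref{eq:pde} and a nonconstant periodic traveling wave $V_+$ of mean $-\Delta$ such that
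\begin{equation}\label{eq:bvp}
V(\xi)\to0\ \text{ as }\xi\to-\infty,\qquad V(\xi)-V_+(\xi)\to0\ \text{ as }\xi\to+\infty,
\end{equation}
together with derivatives up to order three. One integration gives $-cV+\frac12V^2+\sigma V''+V''''=0$, and averaging over $V_+$ shows that $c<0$. Setting
\begin{equation}\label{eq:scaling}
c=-\omega^4,\qquad V(\xi)=-2\omega^4u(\omega\xi),\qquad P=\sigma/\omega^2,\qquad \omega>0,
\end{equation}
we are led to
\begin{equation}\label{eq:ode}
u''''+Pu''+u-u^2=0 .
\end{equation}
We call \emph{bore} a solution of \eqref{eq:ode} that tends to $0$ at $-\infty$ and to a nonconstant periodic solution at $+\infty$, with its first three derivatives.

The same question for the full water wave problem is classical. Benjamin and Lighthill \cite{BL} argued that a uniform stream under gravity cannot turn into a steady wave train without a loss of energy or momentum. Kozlov, Lokharu and Wheeler \cite{KLW} proved that, without surface tension, no nontrivial steady wave tends to a subcritical uniform stream, even in one direction only. The computations for \eqref{eq:pde} suggest that surface tension removes this obstruction.

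Earlier work on \eqref{eq:ode} falls into two groups. The first is numerical and asymptotic. Solutions of \eqref{eq:bvp} were computed in \cite{SH17} for $\sigma=1$ and in \cite{HSS,SH20} for $\sigma=0$. It is proved in \cite{SH20} that such waves, if they exist, satisfy the jump conditions of the Whitham modulation equations, and their existence is taken there as the admissibility criterion for modulation shocks. Further connections were obtained by intersecting invariant manifolds numerically in \cite{SBS}, and in \cite{BLRS} for related equations. We are not aware of an existence proof for the waves \eqref{eq:bvp} computed in these works.

The second group is rigorous and concerns mostly solitary waves. For $P\le-2$ the homoclinic orbit to $0$ is unique and transverse \cite{AT,BCT}, and the bounded solutions are well understood \cite{vdB}. For $P\in(-2,0]$ there are infinitely many homoclinic orbits and multi-pulse chaos \cite{Buf,BS}. The results closest to ours are those of Buffoni, Champneys and Toland \cite{BCT} and of Buffoni, Groves and Toland \cite{BGT}. They use Devaney's theorem \cite{Dev} to produce a horseshoe for $P$ in an unquantified interval $(-2,-2+\epsilon)$, and for water waves in a corresponding thin parameter region. From such a horseshoe one can extract connections between $0$ and trains of widely separated pulses. This does not reach $\sigma=0$ or $\sigma=1$, where the wave train is far from a sequence of solitary waves. Finally, the generalized solitary waves of \cite{IK} have the same periodic state at both ends.

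We prove that, for $P\le3/2$, equation \eqref{eq:ode} has a bore if and only if $P>-2$ (cf. Theorem \ref{th:bore}). This solves \eqref{eq:bvp} for every $\Delta>0$ if $\sigma\in\{-1,0\}$, and for every $\Delta\ge8/9$ if $\sigma=1$ (cf. Theorem \ref{th:jump}). The latter range contains the example $\Delta=1$ of \cite{SH17}, where such waves are observed only above a critical jump. We then construct steady undular bores for the irrotational capillary-gravity problem, for all Bond numbers in a neighborhood of $1/3$ (cf. Theorem \ref{th:ww}).

A shooting argument can produce a solution that stays in the interval $(0,3/2)$ on a half-line, but it does not tell how that solution behaves at infinity. Since \eqref{eq:ode} has chaotic solutions, this is the main difficulty. We show that at most one zero-energy orbit stays in this interval for all $x$, and that it is periodic and hyperbolic (cf. Theorem \ref{th:unique} and Proposition \ref{prop:hyp}). As in Peletier and Troy \cite{PT} and van den Berg and Vandervorst \cite{vdBV}, we use $u$ as the independent variable on each monotone piece of a solution. Our new ingredient is a comparison principle for these pieces, valid for either sign of $P$, which follows from the concavity of the square root of the potential. To start the shooting, we describe the unstable manifold of $0$ by the parameterization method \cite{CFL}, and bound the error by a Newton--Kantorovich argument of the type used in \cite{vdBMR}. All the bounds can be checked by hand.

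The paper is organized as follows. Section \ref{sec:form} collects basic properties of \eqref{eq:ode}. Section \ref{sec:train} treats the wave train. In Section \ref{sec:exist} we compute the bounds and construct the bores. Section \ref{sec:ww} is devoted to water waves.

\section{Formulation of the problem}\label{sec:form}

We write $\bu\bydef(u,u',u'',u''')$ for the state of a solution, and $Y=(Y_0,Y_1,Y_2,Y_3)$ for a point of $\R^4$. Equation \eqref{eq:ode} is invariant under $x\mapsto-x$ and conserves the energy
\[
H(Y)\bydef Y_1Y_3-\tfrac12Y_2^2+\tfrac P2Y_1^2+F(Y_0),\qquad F(y)\bydef\tfrac12y^2-\tfrac13y^3 .
\]
A bore and its limiting wave train have zero energy, that is
\begin{equation}\label{eq:energy}
2u'u'''-(u'')^2+P(u')^2+2F(u)=0 .
\end{equation}
The constant solutions are $0$ and $1$, and only the first satisfies \eqref{eq:energy}. Let $I\bydef(0,3/2)$ and
\[
G(y)\bydef\sqrt{2F(y)}=y\sqrt{1-2y/3},\qquad y\in\overline I .
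\]
Then $G$ vanishes at the endpoints of $I$, and
\begin{equation}\label{eq:concave}
G>0,\qquad G''(y)=\frac{y-2}{3(1-2y/3)^{3/2}}<0\qquad\text{on }I .
\end{equation}

A bounded solution solves the linear equation $u''''+Pu''+(1-u)u=0$, whose coefficients are bounded. Hence a solution cannot cease to exist while $u$ stays bounded. Moreover, by interpolation, bounds for $|u|$ and $|P|$ on an interval of length one give a bound for $|\bu|$ there. We use both facts without further comment. The next lemma shows that zero-energy solutions cannot graze the endpoints of $I$.

\begin{lemma}\label{lem:cross}
Let $u\not\equiv0$ be a zero-energy solution.
\begin{enumerate}
\item[(i)] If $u(x_0)=0$, then $u$ changes sign at $x_0$.
\item[(ii)] If $u(x_0)=3/2$ and $u\le3/2$ just to the left of $x_0$, then $u-3/2$ changes sign at $x_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is clear if $u'(x_0)\ne0$. Otherwise \eqref{eq:energy} gives $u''(x_0)=0$, and the claim is again clear if $u'''(x_0)\neq0$. Suppose that $u'''(x_0)=0$ too. In case (i) we get $u\equiv0$. In case (ii) we get $u''''(x_0)=3/4$, so $u>3/2$ on both sides of $x_0$. Both are excluded.
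\end{proof}

The following fact is in line with \cite{AT,vdB}, and has a short direct proof.

\begin{prop}\label{prop:none}
If $P\le-2$, then $0$ is the only periodic solution of zero energy. In particular, there is no bore.
\end{prop}
\begin{proof}
Let $\gamma$ be such a solution and $a\bydef\min\gamma$. Choose $\nu\in(0,1]$ with $\nu+\nu^{-1}=-P$. Then $z\bydef\nu\gamma-\gamma''$ satisfies $\nu^{-1}z-z''=\gamma^2$. Evaluating at a minimum of $z$ gives $z\ge\nu\min\gamma^2\ge0$. At a minimum of $\gamma$ we have $\nu a=z+\gamma''\ge0$. Hence $a\ge0$ and $z\ge\nu a^2$, so that $0\le\gamma''\le\nu a(1-a)$ at that point. Thus $a\le1$, and \eqref{eq:energy} yields $a^2(1-2a/3)\le a^2(1-a)^2$. This forces $a=0$, and $\gamma\equiv0$ by Lemma \ref{lem:cross}.
\end{proof}

From now on we assume that $|P|<2$. The symbol $q(s)\bydef s^4+Ps^2+1$ factors as $(s^2-2\lambda s+1)(s^2+2\lambda s+1)$ and has the roots $\pm\lambda\pm i\mu$, where
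\[
\lambda\bydef\tfrac12\sqrt{2-P},\qquad\mu\bydef\tfrac12\sqrt{2+P},\qquad\lambda^2+\mu^2=1 .
\]
We set $\ell\bydef\pi/\mu$ and $\Lambda\bydef e^{\lambda\ell}$.

\begin{lemma}\label{lem:three}
If $v\in C^4([x-\ell,x+\ell])$ and $q(\partial)v\ge0$, then
\begin{equation}\label{eq:three}
v(x+\ell)+(\Lambda+\Lambda^{-1})v(x)+v(x-\ell)\ge0,
\end{equation}
with equality if $q(\partial)v=0$. In particular, \eqref{eq:three} holds for solutions of \eqref{eq:ode}. A solution which is at most $3/2$ on $(-\infty,T)$, with $T<\infty$, extends beyond $T$.
\end{lemma}
\begin{proof}
Variation of constants gives
\[
w(t)+\Lambda^{\pm1}w(t-\ell)=\int_0^\ell\frac{e^{\pm\lambda y}\sin\mu y}{\mu}\,(w''\mp2\lambda w'+w)(t-y)\,dy,
\]
and both kernels are nonnegative. Apply the formula with the upper sign to $w=v''+2\lambda v'+v$. It shows that $w(t)+\Lambda w(t-\ell)\ge0$ for $t\in[x,x+\ell]$. Then apply it with the lower sign to $v(t)+\Lambda v(t-\ell)$ at $t=x+\ell$. This proves \eqref{eq:three} and the case of equality. Finally, if $u\le3/2$ on $(-\infty,T)$, then \eqref{eq:three} gives $u\ge-\frac32(1+\Lambda+\Lambda^{-1})$ there.
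\end{proof}

Denote by $\cK$ the set of zero-energy solutions $u:\R\to I$.

\begin{lemma}\label{lem:compact}
Let $u_n$ be zero-energy solutions with values in $I$ on $[-L_n,L_n]$, where $L_n\to\infty$. Then a subsequence converges in $C^4_{loc}(\R)$ to an element of $\cK$.
\end{lemma}
\begin{proof}
The states $\bu_n(0)$ are bounded, so a subsequence converges to a zero-energy solution $u:\R\to\overline I$. By Lemma \ref{lem:cross}, either $u\in\cK$ or $u\equiv0$. In the second case, the functions $u_n/|\bu_n(0)|$ converge along a subsequence to a nonzero solution $v\ge0$ of $q(\partial)v=0$ on $\R$. This contradicts the equality in \eqref{eq:three}.
\end{proof}

\section{Uniqueness and hyperbolicity of the wave train}\label{sec:train}

\subsection{Comparison of monotone laps}

Let $u$ be a zero-energy solution. At a critical point where $u\in I$, equation \eqref{eq:energy} gives $u''=\pm G(u)\ne0$, so this point is a nondegenerate extremum. We call \emph{lap} an interval $[x_0,x_1]$ between two consecutive critical points, on which $u$ takes its values in $I$. We attach to it the two numbers
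\[
p\bydef\frac{u'''(x_0)}{G(u(x_0))},\qquad h\bydef\frac{|u(x_1)-u(x_0)|}{G(u(x_0))}.
\]
Laps starting at different heights will be compared after a rescaling. For $a\in I$, define
\[
g_a(y)\bydef\frac{G(a+G(a)y)}{G(a)},\qquad0\le y<L(a)\bydef\frac{3/2-a}{G(a)} .
\]
The function $g_a$ is positive and concave, and $g_a(0)=1$.

\begin{lemma}\label{lem:g}
If $\tilde a\le a$, then $L(a)\le L(\tilde a)$ and $g_a\le g_{\tilde a}$ on $[0,L(a))$.
\end{lemma}
\begin{proof}
The first claim holds because $G$ is concave and $G(3/2)=0$. Let $T_a(t)\bydef G(a)+G'(a)(t-a)$ be the tangent line at $a$, so that $T_a\ge G>0$ on $I$. We compute
\[
G(a)^2\,\partial_ag_a(y)=N\big(a+G(a)y\big),\qquad N(t)\bydef G'(t)T_a(t)-G'(a)G(t).
\]
Since $N(a)=0$ and $N'=G''T_a<0$, we obtain $\partial_ag_a(y)\le0$.
\end{proof}

We measure heights with the increasing function $S(y)\bydef\int_1^ydt/G(t)$. In this coordinate, an ordered pair of laps moves apart.

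\begin{lemma}\label{lem:comp}
Let $u,\tilde u$ be distinct zero-energy solutions with laps $[0,x_1]$ and $[0,\tilde x_1]$, both increasing or both decreasing. Suppose that $u(0)\ge\tilde u(0)$ and $p\ge\tilde p$. Then $h>\tilde h$ in the increasing case and $h<\tilde h$ in the decreasing case. In both cases,
\begin{equation}\label{eq:expand}
S(u(x_1))-S(\tilde u(\tilde x_1))>S(u(0))-S(\tilde u(0)).
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that the laps are increasing. Set $a\bydef u(0)$, $g\bydef g_a$ and $w\bydef(u-a)/G(a)$, and use the same notation with tildes for $\tilde u$. Equation \eqref{eq:ode} reads $u''''+Pu''+G(u)G'(u)=0$, so
\[
w(x)=\frac{x^2}2+p\,\frac{x^3}6-\big(P+G'(a)\big)\frac{x^4}{24}+O(x^5).
\]
The solutions being distinct, either $p>\tilde p$, or $p=\tilde p$ and $a>\tilde a$. As $G'$ is strictly decreasing, we get in both cases
\begin{equation}\label{eq:start}
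w(x)>\tilde w(x)\quad\text{for small }x>0 .
\end{equation}
Define $z$ on $[0,h]$ by $z(w(x))=w'(x)^2$. It is smooth and positive on $(0,h)$ and vanishes at both endpoints. Since $z'(w)=2w''$, it belongs to $C^1([0,h])$ and $z'(0)=2$. Moreover, \eqref{eq:energy} becomes
\begin{equation}\label{eq:z}
zz''-\tfrac14(z')^2+Pz=-g(y)^2,\qquad0<y<h .
\end{equation}

Assume for contradiction that $h\le\tilde h$. For $s\ge1$ and $y\in[0,h]$, let $z_s(y)\bydef s^2\tilde z(y/s)$. This function solves \eqref{eq:z} with $g(y)$ replaced by $s\tilde g(y/s)$. By concavity and Lemma \ref{lem:g},
\begin{equation}\label{eq:dilate}
s\tilde g(y/s)\ge\tilde g(y)+s-1>g(y)\qquad\text{for }s>1 .
\end{equation}
The quotient $Q_s(y)\bydef(z_s(y)-z(y))/y$ extends continuously to $(s,y)\in[1,\infty)\times[0,h]$. It is positive on $[0,h]$ for large $s$. For $s>1$ it is positive at both endpoints, because $Q_s(0)=2s-2$ and $z_s(h)>0=z(h)$.

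If $Q_1$ were negative somewhere, there would thus be $s>1$ and $y\in(0,h)$ at which
\[
z_s=z>0,\qquad z_s'=z',\qquad z_s''\ge z''.
\]
Subtracting the two equations gives $s\tilde g(y/s)\le g(y)$, contrary to \eqref{eq:dilate}. Hence $z\le\tilde z$ on $[0,h]$. But $w$ reaches the level $y$ at time $\int_0^yz^{-1/2}$, and similarly for $\tilde w$. So $w\le\tilde w$ for small $x>0$, which contradicts \eqref{eq:start}.

Therefore $h>\tilde h$, and Lemma \ref{lem:g} yields
\[
S(u(x_1))-S(u(0))=\int_0^h\frac{dy}{g}>\int_0^{\tilde h}\frac{dy}{\tilde g}=S(\tilde u(\tilde x_1))-S(\tilde u(0)).
\]

We have only used that $G$ is smooth on $I$, vanishes at its endpoints, and satisfies $G>0$ and $G''<0$. These properties are shared by $y\mapsto G(3/2-y)$. The decreasing case follows by applying the above to this function and to the pair $(3/2-\tilde u,\,3/2-u)$.
\end{proof}

\subsection{Proof of uniqueness}

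\begin{theorem}[Uniqueness of the wave train]\label{th:unique}
Let $|P|<2$ and suppose that $\cK$ is not empty. Then $\cK$ consists of the translates of a single periodic solution $\gamma_P$. This solution has one maximum and one minimum per period, and it is even about each of them.
\end{theorem}
\begin{proof}
If some $u\in\cK$ were monotone on a half-line, Lemma \ref{lem:compact} applied to its translates would give a constant element of $\cK$. There is none. So every $u\in\cK$ consists of a bi-infinite sequence of laps, alternately increasing and decreasing.

Let $\mathcal P$ be the set of pairs $(u,\tilde u)\in\cK^2$ that have both a minimum, or both a maximum, at $x=0$. Since $|u''(0)|=G(u(0))>0$ for these solutions, Lemma \ref{lem:compact} shows that $\mathcal P$ is compact. Hence
\[
D(u,\tilde u)\bydef S(u(0))-S(\tilde u(0))
\]
attains its maximum on $\mathcal P$, and this maximum is nonnegative.

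Let $(u,\tilde u)$ be a maximizer, so that $u(0)\ge\tilde u(0)$, and suppose that $u\ne\tilde u$. Replacing $x$ by $-x$ in both solutions changes the signs of $p$ and $\tilde p$, so we may assume that $p\ge\tilde p$. Translate each solution to its next critical point. By \eqref{eq:expand}, this gives a pair in $\mathcal P$ with a larger value of $D$, which is impossible.

Thus every maximizer satisfies $u=\tilde u$, and $\max D=0$. Since $D$ is antisymmetric, it vanishes identically, and every pair is a maximizer. So exactly one element of $\cK$ has a minimum at $0$, and exactly one has a maximum at $0$. As $\cK$ is invariant under translations and reflections, the theorem follows.
\end{proof}

\subsection{Proof of hyperbolicity}

Suppose that $\cK\neq\emptyset$, and let $a_-\bydef\min\gamma_P$ and $a_+\bydef\max\gamma_P$. For $(y,b)$ near $(a_-,0)$, let $\Phi_+(y,b)$ be the value of $(u,u''')$ at the end of the lap with initial state $(y,0,G(y),b)$. Define $\Phi_-$ near $(a_+,0)$ in the same way, from the state $(y,0,-G(y),b)$. These maps are analytic, and $\Phi_-\circ\Phi_+$ is the return map of $\gamma_P$ in the zero energy level. We write $(m_{ij})\bydef D\Phi_+(a_-,0)$ and $(n_{ij})\bydef D\Phi_-(a_+,0)$.

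\begin{prop}\label{prop:hyp}
The derivative of $\Phi_-\circ\Phi_+$ at $(a_-,0)$ has eigenvalues $\varrho>1$ and $\varrho^{-1}$. Moreover, $m_{21}\ne0$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:comp} to laps with $p=\tilde p=0$. It shows that $h$ is an increasing function of the initial height for increasing laps, and a decreasing one for decreasing laps. Differentiating $h$ at $a_-$ and at $a_+$, and using strict concavity, we get
\[
m_{11}\ge\frac{T_{a_-}(a_+)}{G(a_-)}>\frac{G(a_+)}{G(a_-)},\qquad
n_{11}\ge\frac{T_{a_+}(a_-)}{G(a_+)}>\frac{G(a_-)}{G(a_+)} .
\]
Hence $m_{11}n_{11}>1$. Now let $\mathsf R(y,b)\bydef(y,-b)$. Reversibility gives $\Phi_-\mathsf R\Phi_+=\mathsf R$. So $d\bydef\det(m_{ij})\neq0$ and
\[
(n_{ij})=\frac1d\begin{pmatrix}m_{22}&m_{12}\\m_{21}&m_{11}\end{pmatrix}.
\]
The product $(n_{ij})(m_{ij})$ therefore has determinant $1$ and trace $4m_{11}n_{11}-2>2$. Finally, $m_{12}m_{21}=d\,(m_{11}n_{11}-1)\ne0$.
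\end{proof}

\section{Construction of the bores}\label{sec:exist}

In this section we assume that $-2<P\le3/2$. Then
\begin{equation}\label{eq:range}
\lambda^2\ge\tfrac18,\qquad\Lambda\ge e^{\pi/\sqrt7}>3.2 .
\end{equation}

\subsection{Computation of the bounds}

We look for the solutions that decay at $-\infty$ as power series in $e^{\kappa x}$ and $e^{\bar\kappa x}$, where $\kappa\bydef\lambda+i\mu$. This requires lower bounds for $q_{jk}\bydef q(j\kappa+k\bar\kappa)$, where $j,k\ge0$. We call $j+k$ the degree.

\begin{lemma}\label{lem:symbol}
We have $2/|q_{11}|+2/|q_{20}|\le7/6$. Moreover, $|q_{jk}|\ge9/2$ in degree $3$, and $|q_{jk}|\ge8$ in all higher degrees.
\end{lemma}
\begin{proof}
With $n=j+k$ and $m=j-k$,
\[
|q_{jk}|=\prod_{\epsilon,\epsilon'=\pm1}\big|(n+\epsilon)\lambda+i(m+\epsilon')\mu\big| .
\]
In particular $|q_{11}|=5-2P$ and $|q_{20}|=3\sqrt{25-4P^2}$. These numbers are at least $2$ and $12$ if $|P|\le3/2$, and at least $8$ and $9$ if $P<-3/2$. This gives the first claim.

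If $n\ge4$ is even, then $|m\pm1|\ge1$, so $|q_{jk}|\ge(1+8\lambda^2)(1+24\lambda^2)\ge8$. If $n\ge3$ is odd, then $|m+\epsilon'|\ge2$ for some $\epsilon'$. The product of the two corresponding factors is at least $2\sqrt{4+12\lambda^2}>9/2$. The product of the other two is at least $(n^2-1)\lambda^2\ge(n^2-1)/8$.
\end{proof}

\begin{prop}\label{prop:unstable}
There are zero-energy solutions $u_r$ of \eqref{eq:ode}, for $0<r\le1$, such that
\begin{equation}\label{eq:ur}
\big|u_r(x)+0.8\,re^{\lambda x}\cos\mu x\big|\le0.29\,r^2e^{2\lambda x}\qquad\text{for }x\le0 .
\end{equation}
The state $\bu_r(-1)$ is a power series in $r$ with radius of convergence larger than $1$.
\end{prop}
\begin{proof}
Consider the real Banach algebra of sequences $C=(C_{jk})_{j,k\ge0}$ with $C_{kj}=\overline{C_{jk}}$, equipped with the Cauchy product $*$ and the norm $\|C\|\bydef\sum|C_{jk}|\,0.4^{j+k}$. On sequences supported in degrees at least $2$, let $\mathbb A$ be division by $q_{jk}$. Let $C^{(1)}$ be the sequence whose only nonzero entries are $C^{(1)}_{10}=C^{(1)}_{01}=1$. We wish to solve
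\begin{equation}\label{eq:coeff}
C=C^{(1)}+\mathbb A(C*C).
\end{equation}
Our approximate solution is $C^{(1)}+C^{(2)}$, where $C^{(2)}\bydef\mathbb A(C^{(1)}*C^{(1)})$. By Lemma \ref{lem:symbol},
\[
\|C^{(1)}\|=0.8,\qquad\|C^{(2)}\|\le0.16\cdot\tfrac76<0.19 .
\]
Write $C=C^{(1)}+C^{(2)}+W$, with $W$ supported in degrees at least $3$. Then \eqref{eq:coeff} becomes
\[
W=\mathbb T(W)\bydef\mathbb A\big(2C^{(1)}*C^{(2)}\big)+\mathbb A\big(2C^{(1)}*W+(C^{(2)}+W)*(C^{(2)}+W)\big).
\]
The first term has degree $3$, and the second is supported in degrees at least $4$. Hence $\|\mathbb T(W)\|\le\mathcal Y_0+\mathcal Z_1\|W\|+\mathcal Z_2\|W\|^2$, where
\[
\mathcal Y_0\bydef\tfrac29\cdot1.6\cdot0.19+\tfrac18\cdot0.19^2<0.073,\qquad
\mathcal Z_1\bydef\tfrac18(1.6+0.38)<\tfrac14,\qquad\mathcal Z_2\bydef\tfrac18 .
\]
Since $0.073+0.025+0.00125<0.1$, the map $\mathbb T$ sends the ball $\|W\|\le0.1$ into itself. Its Lipschitz constant there is at most $\mathcal Z_1+0.2\mathcal Z_2<1$. We obtain a solution of \eqref{eq:coeff} with $\|C-C^{(1)}\|\le0.29$. Now set
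\[
u_r(x)\bydef\sum_{j,k}C_{jk}(-0.4\,r)^{j+k}e^{(j\kappa+k\bar\kappa)x},\qquad x\le0 .
\]
This real function satisfies \eqref{eq:ur}. For $x<0$ the series can be differentiated term by term, so $u_r$ solves \eqref{eq:ode} and $\bu_r\to0$ at $-\infty$. In particular its energy is zero. The last claim follows from $e^{-\lambda}<1$.
\end{proof}

We extend each $u_r$ to its maximal interval of existence. By \eqref{eq:ur}, $|u_r|\le1.09$ on $(-\infty,0]$. The next lemma carries the information half an oscillation further.

\begin{lemma}\label{lem:kick}
If $u_r$ exists on $(-\infty,\ell]$, then $u_r(\ell)>3r/2$.
\end{lemma}
\begin{proof}
Estimate \eqref{eq:ur} gives $u_r(0)\le-0.8r+0.29r^2$ and $u_r(-\ell)\le0.8r\Lambda^{-1}+0.29r^2\Lambda^{-2}$. By \eqref{eq:three} at $x=0$ and \eqref{eq:range},
\[
u_r(\ell)\ge0.8r\Lambda-0.29r^2(\Lambda+\Lambda^{-1}+\Lambda^{-2})
\ge r\big(0.51\Lambda-0.29(\Lambda^{-1}+\Lambda^{-2})\big)\ge r(1.632-0.119)>\tfrac32r .\qedhere
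\]
\end{proof}

\subsection{Proof of existence of a bore}

We shoot in the parameter $r\in(0,1]$. Define
\begin{align*}
\cD&\bydef\{r:\ \text{for some }X>\ell,\ u_r(X)<0\text{ and }u_r<3/2\text{ on }(-\infty,X]\},\\
\cU&\bydef\{r:\ \text{for some }T>0,\ u_r(T)>3/2\text{ and }u_r>0\text{ on }[\ell,T]\},
\end{align*}
where the last condition is void if $T<\ell$. These sets are disjoint, and they are open in $(0,1]$ by continuous dependence.

\begin{lemma}\label{lem:shoot}
The set $\cD$ contains all small $r$, and $1\in\cU$. If $r\notin\cD\cup\cU$, then $u_r$ is defined on $\R$, is smaller than $3/2$, and is positive on $[\ell,\infty)$.
\end{lemma}
\begin{proof}
As $r\to0$, we have $u_r/r\to-0.8e^{\lambda x}\cos\mu x$ uniformly on $(-\infty,2\ell]$. The limit is negative at $X=2\ell$, so small values of $r$ belong to $\cD$.

Suppose that $u_r$ reaches $3/2$, for the first time at $T_0$. If $T_0\le\ell$, or if $u_r>0$ on $[\ell,T_0]$, then $r\in\cU$ by Lemma \ref{lem:cross}(ii). Otherwise $u_r$ vanishes in $(\ell,T_0)$, because $u_r(\ell)>0$ by Lemma \ref{lem:kick}. In that case $r\in\cD$ by Lemma \ref{lem:cross}(i).

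For $r=1$, Lemmas \ref{lem:three} and \ref{lem:kick} show that $T_0$ exists and is at most $\ell$. Hence $1\in\cU$.

If $r\notin\cD\cup\cU$, then $u_r$ never reaches $3/2$, and it is global by Lemma \ref{lem:three}. It is positive at $\ell$, and a later zero would put $r$ in $\cD$.
\end{proof}

\begin{theorem}[Existence of a bore]\label{th:bore}
Let $P\le3/2$. Equation \eqref{eq:ode} has a bore if and only if $P>-2$. In that case the periodic solution $\gamma_P$ exists, and there is a bore $u$ such that $|u(x)|\le1.09\,e^{\lambda x}$ for $x\le0$ and $0<u(x)<3/2$ for $x\ge\ell$. Its state converges exponentially to that of a translate of $\gamma_P$ as $x\to+\infty$.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{prop:none}. Let $P>-2$. Since $(0,1]$ is connected, there is $r\notin\cD\cup\cU$, and $u_r$ takes its values in $I$ on $[\ell,\infty)$. Apply Lemma \ref{lem:compact} to $u_r(x_n+\cdot)$, for any sequence $x_n\to+\infty$. It shows that $\cK$ is not empty and, by Theorem \ref{th:unique}, that $\bu_r(x)$ tends to the orbit of $\gamma_P$. The states of $u_r$ at its successive minima thus converge to the fixed point of $\Phi_-\circ\Phi_+$. This point is a saddle by Proposition \ref{prop:hyp}, so the convergence is exponential. The return times converge exponentially as well, which provides the limiting translate.
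\end{proof}

\subsection{Proof of existence for a prescribed jump}

We denote the mean of a periodic function by $\langle\cdot\rangle$, and set $M(P)\bydef\langle\gamma_P\rangle$.

\begin{lemma}\label{lem:mean}
The function $M$ is continuous on $(-2,3/2]$, takes its values in $(0,1)$, and tends to $0$ as $P\to-2$.
\end{lemma}
\begin{proof}
The saddle of Proposition \ref{prop:hyp} persists when $P$ varies. By Theorem \ref{th:unique}, the resulting periodic solution is $\gamma_P$, whence the continuity. Write $\gamma=\gamma_P$. Averaging \eqref{eq:ode} gives $M=\langle\gamma^2\rangle>M^2$, so $0<M<1$. Next, average \eqref{eq:energy} and the product of \eqref{eq:ode} with $\gamma$. Eliminating $\langle\gamma^3\rangle$ between the two identities gives
\begin{equation}\label{eq:mean}
M=11\langle(\gamma'')^2\rangle-5P\langle(\gamma')^2\rangle=-\langle\gamma'(11\gamma'''+5P\gamma')\rangle .
\end{equation}
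Let $P_n\to-2$. The derivatives of $\gamma_{P_n}$ are uniformly bounded. Along a subsequence on which the minimal periods tend to infinity, $\langle|\gamma_{P_n}'|\rangle\to0$, because the variation over one period is at most $3$. Then $M(P_n)\to0$ by \eqref{eq:mean}. Along a subsequence with bounded periods, any limit is a periodic or constant zero-energy solution for $P=-2$. It vanishes by Proposition \ref{prop:none}, and again $M(P_n)\to0$.
\end{proof}

\begin{theorem}[Traveling dispersive shock waves]\label{th:jump}
Let $\Delta>0$ if $\sigma\in\{-1,0\}$, and let $\Delta\ge8/9$ if $\sigma=1$. Then \eqref{eq:pde} has a traveling wave satisfying \eqref{eq:bvp}, with exponential convergence at both ends and with speed $c<-\Delta/2$. The wave train $V_+$ is negative and has one crest and one trough per period. If $\sigma=0$, every solution of \eqref{eq:bvp} with $V_+<0$ has the speed $c=-\Delta/(2M(0))$ and, up to translation, the same wave train.
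\end{theorem}
\begin{proof}
By \eqref{eq:scaling}, the bore of Theorem \ref{th:bore} has the jump $\Delta=2\omega^4M(P)$ and the speed $c=-\Delta/(2M(P))<-\Delta/2$. If $\sigma=0$, then $P=0$ and $\omega$ is arbitrary. If $\sigma=\pm1$, then $\Delta=2M(P)/P^2$, where $P$ has the sign of $\sigma$. By Lemma \ref{lem:mean}, this expression is continuous for $P\neq0$ and tends to infinity as $P\to0$. It tends to $0$ as $P\to-2$, and it is smaller than $8/9$ at $P=3/2$. The intermediate value theorem gives existence.

For the last claim, $V_+<0$ corresponds to a positive periodic solution of zero energy. At its maximum $F\ge0$ by \eqref{eq:energy}, and Lemma \ref{lem:cross} then shows that it belongs to $\cK$. We conclude by Theorem \ref{th:unique}.
\end{proof}

\section{Undular bores in the water wave problem}\label{sec:ww}

\subsection{Persistence under reversible perturbations}

Fix $P\in(-2,3/2]$. Let $\Sigma$ be a small neighborhood of $Y_*\bydef(a_-,0,G(a_-),0)$ in the hyperplane $\{Y_1=0\}$. Since $\partial H/\partial Y_2\neq0$ at $Y_*$, we can use $e\bydef H$ as a coordinate on $\Sigma$. We complete it to analytic coordinates $(e,\xi,\zeta)$ centered at $Y_*$, in which the local stable and unstable curves of $Y_*$ in $\{e=0\}$ are the $\xi$-axis and the $\zeta$-axis. We first show that the family $u_r$ crosses the stable curve.

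\begin{lemma}\label{lem:sides}
For every small $\delta>0$ there are an interval $[r_-,r_+]\subset(0,1)$ and a continuous function $r\mapsto x_r$ on it such that $\Gamma(r)\bydef\bu_r(x_r)\in\Sigma$ satisfies
\[
|\xi(\Gamma(r))|<\delta,\qquad\zeta(\Gamma(r_-))\,\zeta(\Gamma(r_+))<0 .
\]
\end{lemma}
\begin{proof}
We say that a zero-energy state with $Y_0\in I$ exits upward, or downward, if the corresponding solution first leaves $I$ through $3/2$, or through $0$. By Lemma \ref{lem:cross}, both are open conditions. Points of the $\xi$-axis do not exit. Every point of the $\zeta$-axis other than $Y_*$ exits, since otherwise it would define an element of $\cK$ that is not a translate of $\gamma_P$. By connectedness, the direction of exit is constant on each half of the $\zeta$-axis.

Now take a point with $e=0$, $|\xi|<\delta$ and $0<|\zeta|<\delta$. The eigenvalues of the saddle are positive. By the Grobman--Hartman theorem, some iterate of this point is close to a fixed compact piece of the half-axis with the same sign of $\zeta$, and the distance tends to $0$ with $\delta$. Until then the solution stays in $I$. Hence, for small $\delta$, the point exits in a direction that depends only on the sign of $\zeta$.

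Let $r_*\bydef\sup\cD$. By Lemma \ref{lem:shoot} and openness, $r_*<1$ and $r_*\notin\cD\cup\cU$. As in the proof of Theorem \ref{th:bore}, $u_{r_*}$ has a minimum at some $x_{r_*}>\ell$ whose state lies on the $\xi$-axis, with $|\xi|<\delta$. For $r$ near $r_*$, this minimum continues analytically to a minimum $x_r$ of $u_r$, and $r\in\cD$ if and only if $\Gamma(r)$ exits downward.

Since $r_*\in\overline\cD$, the analytic function $\zeta\circ\Gamma$ is not identically zero, and its zero at $r_*$ is isolated. Choose $r_-\in\cD$ and $r_+>r_*$, both close to $r_*$. Then $\Gamma(r_-)$ exits downward. The point $\Gamma(r_+)$ exits too, but not downward. So the signs of $\zeta$ at these points differ.
\end{proof}

Let $B_R$ be the closed ball of radius $R$ in $\R^4$. We call $f\in C^1(B_R)$ \emph{admissible} if $f(0)=0$ and $f(Y_0,-Y_1,Y_2,-Y_3)=f(Y)$. Equation \eqref{eq:ode} is $u''''=f_P(\bu)$, with the admissible function $f_P(Y)\bydef-PY_2-Y_0+Y_0^2$. In the next theorem, the perturbed equation need not have a conserved quantity.

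\begin{theorem}[Persistence of the bore]\label{th:persist}
There is $R>0$ such that, for every admissible $f$ close enough to $f_P$ in $C^1(B_R)$, the equation $u''''=f(\bu)$ has a solution with the following properties. Its state stays in $B_R$ and tends exponentially to $0$ at $-\infty$. At $+\infty$ it converges exponentially to the state of a positive periodic solution $\gamma_f$ with one maximum and one minimum per period. As $f\to f_P$, the solution $\gamma_f$ and its period converge to those of $\gamma_P$, up to translation.
\end{theorem}
\begin{proof}
We take $R$ so large that the interior of $B_R$ contains the orbit of $\gamma_P$ and the closure of all the orbit pieces $\bu_r((-\infty,x_r])$ used below. Let $\Pi_f$ be the return map to $\Sigma$. Near $Y_*$ it depends continuously on $f$ in the $C^1$ topology.

\emph{Periodic solutions.} For $(y,e)$ near $(a_-,0)$, start from the state $(y,0,\sqrt{2F(y)-2e},0)$, at which $H=e$. Let $\Psi(y,e,f)$ be the value of $u'''$ at the next critical point. At $(a_-,0,f_P)$ we have $\Psi=0$ and $\partial_y\Psi=m_{21}\ne0$. The implicit function theorem gives a continuous solution $y(e,f)$ of $\Psi=0$. The corresponding function $u$ is even about two consecutive critical points, hence periodic. It is close to $\gamma_P$, so it is positive with two nondegenerate extrema per period. Its initial state $Y(e,f)$ is a fixed point of $\Pi_f$.

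\emph{Their stable curves.} Since $\Pi_{f_P}$ preserves $H$, the eigenvalues of $D\Pi_{f_P}(Y_*)$ are $1$, $\varrho$ and $\varrho^{-1}$. We apply the strong stable manifold theorem to the eigenvalue near $\varrho^{-1}$, together with its continuous dependence on the map (see \cite[Section 5]{HPS}). For some small $\delta>0$ and all $(e,f)$ near $(0,f_P)$, it provides a curve
\[
\big\{\big(\hat e(e,\xi,f),\ \xi,\ \hat\zeta(e,\xi,f)\big):\ |\xi|\le\delta\big\}
\]
of points whose iterates stay in $\Sigma$ and converge exponentially to $Y(e,f)$. The functions $\hat e$ and $\hat\zeta$ are continuous. Moreover, $\hat e(e,\xi,f_P)=e$ and $\hat\zeta(0,\xi,f_P)=0$.

\emph{The intersection.} Let $\Gamma$ be the arc of Lemma \ref{lem:sides} for this $\delta$. It is the image, under the flow for a bounded time, of a compact arc in the local unstable manifold of the hyperbolic equilibrium $0$. This manifold depends continuously on $f$. So the unstable manifold of $0$ for $f$ contains a continuous arc $\Gamma_f:[r_-,r_+]\to\Sigma$, which tends uniformly to $\Gamma$ as $f\to f_P$. Write its coordinates as $(e_f(r),\xi_f(r),\zeta_f(r))$. On the rectangle $[r_-,r_+]\times[-\tau,\tau]$, consider the map
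\[
(r,e)\mapsto\big(\zeta_f(r)-\hat\zeta(e,\xi_f(r),f),\ \ \hat e(e,\xi_f(r),f)-e_f(r)\big).
\]
For $f=f_P$ and small $\tau$, the first component has opposite strict signs on the sides $r=r_\pm$, and the second component equals $e$. The signs on all four sides persist for $f$ near $f_P$. By the Poincar\'e--Miranda theorem the map has a zero, which gives the required solution. The last assertion holds because $\tau$ can be taken arbitrarily small.
\end{proof}

\subsection{Reduction of the water wave problem}

We consider a steady two-dimensional irrotational flow over a flat bed, under gravity $\mathrm g$, with density $1$ and surface tension $\mathrm T$. We scale lengths and velocities by the depth $\mathrm h$ and the speed $\mathrm c$ of a uniform stream. The stream function $\psi$ and the surface elevation $\eta$ then satisfy
\begin{equation}\label{eq:ww}
\begin{aligned}
\psi_{xx}+\psi_{yy}&=0&&\text{for }0<y<1+\eta(x),\\
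\psi&=0&&\text{on }y=0,\\
\psi=1,\qquad\tfrac12|\nabla\psi|^2+\alpha\eta-\beta\frac{\eta''}{(1+(\eta')^2)^{3/2}}&=\tfrac12&&\text{on }y=1+\eta(x),
\end{aligned}
\end{equation}
where $\alpha\bydef\mathrm{gh}/\mathrm c^2$ and $\beta\bydef\mathrm T/(\mathrm{hc}^2)$. The Bond number is $\beta/\alpha$, and the uniform stream is $(\eta,\psi)=(0,y)$. We use the center manifold reduction of \cite{BGT}, which rests on Mielke's theorem \cite{Mie} (see also \cite{IK,GW}). We only need its qualitative content, which is the following.

\begin{theorem}[\cite{BGT}]\label{th:cm}
Fix an integer $k$. For $(\alpha,\beta)$ near $(1,1/3)$, there are a vector field $X$ and a real function $\mathcal E$ on a fixed neighborhood $\mathcal N$ of $0\in\R^4$, of class $C^k$ jointly with the parameters and vanishing at $0$, with the following properties.
\begin{enumerate}
\item[(i)] Every solution $Z:\R\to\mathcal N$ of $Z'=X(Z)$ defines a solution of \eqref{eq:ww} with $\eta(x)=\mathcal E(Z(x))$. The flow on the vertical line through $x$ is a $C^k$ function of $Z(x)$, and $Z=0$ corresponds to $(0,y)$. Every solution of \eqref{eq:ww} that stays close enough to $(0,y)$ arises in this way.
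\item[(ii)] There is a linear involution $\mathsf S$ with $X\circ\mathsf S=-\mathsf SX$ and $\mathcal E\circ\mathsf S=\mathcal E$.
\item[(iii)] The eigenvalues of $DX(0)$ are the four roots near $0$ of $\alpha-\beta s^2=s\cot s$, counted with multiplicity. At $(\alpha,\beta)=(1,1/3)$, the matrix $DX(0)$ is a single Jordan block, and $D\mathcal E(0)$ does not vanish on its kernel.
\end{enumerate}
\end{theorem}

We now introduce the scaling
\begin{equation}\label{eq:param}
\alpha=1+\frac{\eps^4}{45},\qquad\beta=\frac13-\frac{P\eps^2}{45},\qquad\eta(x)=-\frac{2\eps^4}{135}\,u(\eps x).
\end{equation}
The limit in the next lemma is well known (cf. \cite{BGT}). We derive it in order to have it for all bounded $P$.

\begin{lemma}\label{lem:reduce}
Let $R>0$. For small $\eps>0$, under \eqref{eq:param}, the equation $Z'=X(Z)$ near $0$ is equivalent to $u''''=f_{P,\eps}(\bu)$, where $f_{P,\eps}$ is admissible. Moreover, $f_{P,\eps}\to f_P$ in $C^1(B_R)$ as $\eps\to0$, uniformly for bounded $P$.
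\end{lemma}
\begin{proof}
Take $k\ge7$. Let $\mathcal E_j$ be the $j$-th derivative of $\mathcal E$ along $X$, so that $D\mathcal E_j(0)=D\mathcal E(0)DX(0)^j$. By (iii), the functions $\mathcal E_0,\dots,\mathcal E_3$ are local coordinates. In these coordinates the system reads $\eta''''=\mathcal R(\eta,\eta',\eta'',\eta''')$, where $\mathcal R$ is $C^3$ jointly with the parameters. By (ii), $\mathcal R$ is admissible. Its linear part thus has the form $k_0Y_0+k_2Y_2$. Let $K$ be the coefficient of $Y_0^2$ in its Taylor expansion. Under \eqref{eq:param}, the other quadratic terms are $O(\eps^9)$ and the remainder is $O(\eps^{12})$. Therefore
\[
f_{P,\eps}(Y)=\eps^{-4}k_0Y_0+\eps^{-2}k_2Y_2-\tfrac2{135}KY_0^2+O(\eps)\qquad\text{in }C^1(B_R).
\]
The eigenvalues of $DX(0)$ are the roots of $s^4-k_2s^2-k_0$. Since $s\cot s=1-s^2/3-s^4/45+O(s^6)$, we have
\[
\alpha-\beta(\eps s)^2-\eps s\cot(\eps s)=\frac{\eps^4}{45}\big(q(s)+O(\eps^2)\big)
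\]
for bounded $s$. By (iii) and Rouch\'e's theorem, $\eps^{-4}k_0\to-1$ and $\eps^{-2}k_2\to-P$.

To find $K$, we use the second uniform stream $\psi=y/(1+\eta_*)$, where $(1+\eta_*)^{-2}+2\alpha\eta_*=1$. It has
\[
\eta_*=-\tfrac23(\alpha-1)(1+o(1))=-\tfrac2{135}\eps^4(1+o(1)).
\]
By (i), $\mathcal R(\eta_*,0,0,0)=0$. Hence $K=-k_0/\eta_*+O(\eta_*)\to-135/2$, which concludes the proof.
\end{proof}

\subsection{Proof of existence of undular bores}

\begin{theorem}[Undular bores without dissipation]\label{th:ww}
Let $J\subset(-2,3/2]$ be compact. There is $\eps_0>0$ such that, for all $P\in J$ and $0<\eps<\eps_0$, problem \eqref{eq:ww} with the parameters \eqref{eq:param} has a solution with the following properties.
\begin{enumerate}
\item[(i)] As $x\to-\infty$, it converges exponentially to the uniform stream $(0,y)$.
\item[(ii)] As $x\to+\infty$, it converges exponentially to a periodic solution $(\eta_+,\psi_+)$. The profile $\eta_+$ is negative and has one crest and one trough per period.
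\item[(iii)] We have $\eta_+(x)=-\frac2{135}\eps^4\gamma^\eps(\eps x)$, where $\gamma^\eps\to\gamma_P$ locally uniformly as $\eps\to0$, up to translation.
\end{enumerate}
In particular, such solutions exist for every Bond number in an open interval containing $1/3$.
\end{theorem}
\begin{proof}
Fix $P_0\in J$, and let $R$ be given by Theorem \ref{th:persist} for $P_0$. By Lemma \ref{lem:reduce}, that theorem applies to $f_{P,\eps}$ whenever $|P-P_0|$ and $\eps$ are small. By compactness, one value of $\eps_0$ works on all of $J$. The resulting states are bounded, so the corresponding orbits $Z$ stay in $\mathcal N$ for small $\eps$. Theorem \ref{th:cm}(i) turns them into solutions of \eqref{eq:ww} with properties (i) and (ii). Property (iii) follows from the last assertion of Theorem \ref{th:persist}, applied at $P$.

Finally, take $J=[-1,1]$ and fix a small $\eps$. The Bond number $\beta/\alpha$ is larger than $1/3$ at $P=-1$ and smaller than $1/3$ at $P=1$, and it takes all the values in between.
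\end{proof}

The limiting uniform stream is subcritical, since $\alpha>1$. By \cite{KLW}, such a flow is impossible without surface tension.

\section{Conclusion}

We have constructed constant-to-periodic traveling waves of the fifth-order KdV and Kawahara equations, and identified their wave train as the only positive periodic orbit of zero energy. The same connection gives exact undular bores for capillary-gravity waves near Bond number $1/3$.

Several questions are not answered here. The restriction $P\le3/2$ comes from the explicit bounds of Section \ref{sec:exist}, while the uniqueness theorem holds for all $|P|<2$. We do not determine the critical jump for $\sigma=1$. We also make no claim about the uniqueness or the stability of the connecting orbit itself, or about the periodic-to-periodic waves of \cite{SH20,SBS}. Finally, Theorem \ref{th:persist} only requires reversibility. It should therefore be useful for other models with the same long-wave limit, such as the capillary-gravity Whitham equation, in which similar waves were observed in \cite{SH20}.

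\end{document}
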